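# Convex Banding without Logarithmic Factors

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the estimation of a $p\times p$ covariance matrix that is banded, or close to banded, with unknown bandwidth $K$. For sub-Gaussian coordinates, the convex banding estimator of Bien, Bunea and Xiao adapts to $K$ up to a factor $\log p$, and its operator norm guarantee requires a signal strength condition. We construct a closed-form variant that attains the minimax rates $pK/n$ in squared Frobenius norm and $K^2\min\{1,\log(ep/K)/n\}$ in squared operator norm, for all $n$, $p$ and $K$. The only assumption is that the coordinates have bounded moments of some order $q>4$. One further step gives a positive semidefinite estimator satisfying the corresponding oracle inequalities in both norms, for every covariance matrix. The moment condition is sharp: for $q=4$, adaptation in Frobenius norm costs exactly a factor $1+\log\min(K,n)$. We also show that no deterministic tuning removes the logarithm from the original estimator.

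## 1 Introduction

When variables are ordered in time, space or frequency, distant variables are often nearly uncorrelated. The covariance matrix $\Sigma^*$ is then close to a matrix that vanishes more than $K$ steps from the diagonal. If $K$ is known, banding the sample covariance matrix of $n$ observations gives squared Frobenius error of order $pK/n$. This paper determines the cost of not knowing $K$.

Bickel and Levina (2008) analyzed banding, and Cai, Zhang and Zhou (2010) found the minimax rates for matrices with bounded spectrum and polynomially decaying entries. For Gaussian data from these classes, adaptation is free. Cai and Yuan (2012) proved this in operator norm using block thresholding, and also discussed the Frobenius norm. Li and Zou (2016) proved it in Frobenius norm using unbiased risk estimation. Tuned to a known decay rate, related estimators have been analyzed for heavy tails (Ke et al., 2019) and for covariance operators (Al-Ghattas et al., 2024).

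Bien, Bunea and Xiao (2014), henceforth BBX, consider a much larger model. Each coordinate is sub-Gaussian, but the joint distribution is unrestricted and $\|\Sigma^*\|_{op}$ may grow. Their main result (Theorem 6 of the arXiv version) shows that, when $\log n\lesssim\log p\lesssim n$, a hierarchical group lasso estimator has squared Frobenius risk

$$
\lesssim\ \min_K\Big\{\delta_F^2(K)+\frac{pK\log p}{n}\Big\},
\tag{1}
$$

where $\delta_F(K)$ is the Frobenius distance from $\Sigma^*$ to the $K$-banded matrices. They also obtain operator norm error $K\sqrt{\log p/n}$, provided every subdiagonal in the band has root mean square bounded away from zero. They show by example that their estimator can be inconsistent without this condition. Their lower bounds, proved for $K<\sqrt n$, contain no logarithm.

The factor $\log p$ persists in the later work on this model that we know of: Yan and Bien (2017), Bien (2019), and the covariance application in Belitser and Nurushev (2019). These analyses control the largest entrywise error. It is not obvious that one can do better, because uncorrelated coordinates can produce strongly dependent errors.

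### 1.1 The dyadic convex banding estimator

Our contributions are as follows.

1. We remove the logarithm from (1), with leading constant $1+O(1/n)$. We need only bounded marginal moments of some order $q>4$, and no relation between $n$ and $p$ (Theorem 2).

2. The same estimator attains the exact minimax rate in operator norm over banded matrices, with no signal strength condition (Theorem 5). The matching lower bounds hold for every $n$, $p$ and $K$ (Theorems 3 and 4).

3. A positive semidefinite refinement satisfies oracle inequalities in both norms at once, for every $\Sigma^*$ (Theorem 6).

4. For $q=4$, adaptation has a price, which we determine up to constants (Theorem 7). The estimator of BBX pays the factor $\log p$ even for bounded data (Proposition 1).

The argument rests on one observation. The outer products formed from two independent observations are nearly orthogonal on any band much wider than the true bandwidth. A self-normalized inequality (Lemma 1) converts this into a rapidly decaying probability of keeping such a band by mistake. A threshold equal to a constant multiple of the standard error therefore suffices.

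Several ingredients are borrowed. Geometrically growing blocks are classical in sequence estimation (see Cavalier and Tsybakov, 2001), and Cai and Yuan (2012) used them for covariance matrices. Truncation in norm appears in Catoni and Giulini (2018). Cross products of distinct observations underlie the bandedness test of Qiu and Chen (2012). Lemma 1 adapts the stopping argument of Hoffmann-Jørgensen (1974). Theorem 6 uses the method of Lepski (1990) and the tapers of Cai, Zhang and Zhou (2010). Theorem 7 uses the constrained risk argument of Brown and Low (1996).

Sections 2 and 3 define and compute the estimator. Section 4 states the results, and the appendices contain the proofs.

## 2 The definition of the estimator

Let $X^{(1)},\dots,X^{(n)}$ be independent copies of a centered vector $X\in\mathbb R^p$, $p\ge2$, with covariance matrix $\Sigma^*$. The estimator takes two inputs, a moment order $q\ge4$ and a moment bound $M$ (see Assumption 1). For a set $g$ of index pairs, $A_g$ denotes the matrix that equals $A$ on $g$ and zero elsewhere. Entrywise multiplication is denoted by $*$.

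Put $J=\lceil\log_2p\rceil$. For each *level* $j=0,\dots,J$, define the *band*

$$
s_j=\{(i,i'):\ \lfloor2^{j-1}\rfloor\le|i-i'|<2^j\}.
$$

Cut it into $m_j=\lceil p/2^j\rceil$ *tiles*

$$
s_{jt}=\{(i,i')\in s_j:\ (t-1)2^j<\min(i,i')\le t2^j\},\qquad t=1,\dots,m_j.
$$

The bands partition the index pairs, and so do the tiles. A *group* is a band or a tile. Bands control the Frobenius error, and tiles control the operator norm error.

For each group $g$, Section 2.1 defines a center $S^g$ and a radius $r_g$. Let $\mathcal C_g$ be the set of symmetric matrices supported on $g$ that lie within Frobenius distance $r_g$ of $S^g$. The estimator $\hat\Sigma$ is given by two convex problems:

$$
\check\Sigma=\arg\min_\Sigma\Big\{\frac12\Big\|\Sigma-\sum_jS^{s_j}\Big\|_F^2+\sum_jr_{s_j}\|\Sigma_{s_j}\|_F\Big\},
\tag{2}
$$

$$
\hat\Sigma=\arg\min_\Sigma\big\{\|\Sigma-\check\Sigma\|_F:\ \Sigma_g\in\mathcal C_g\text{ for every tile }g\big\}.
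\tag{3}
$$

### 2.1 The centers and radii

Set

$$
k_j=\begin{cases}\lceil16(q-2)/(q-4)\rceil,&q>4,\\ 16+\min\{2j,\lceil4\log_2n\rceil\},&q=4.\end{cases}
$$

For a group $g$ of level $j$, put

$$
(v_g^2,\ k_g)=\begin{cases}(2^{j+1}pM^2,\ k_j),&g\text{ a band},\\ (4^{j+1}M^2,\ k_j+3\lceil\log_2m_j\rceil),&g\text{ a tile},\end{cases}
\qquad
\varepsilon_g=v_g\sqrt{\frac{\min(k_g,n)}n}.
$$

Let $Y_a=(X^{(a)}X^{(a)T})_g$. If $k_g<n$, let $\tilde Y_a=Y_a\min\{1,\tau_g/\|Y_a\|_F\}$, where $\tau_g=v_g\sqrt{n/k_g}$. If $k_g\ge n$, let $\tilde Y_a=0$. Then define

$$
S^g=\frac1n\sum_a\tilde Y_a,\qquad W_g^2=\sum_a\|\tilde Y_a\|_F^2,\qquad r_g=\varepsilon_g\Big(14+\frac{2W_g}{v_g\sqrt n}\Big).
$$

## 3 Computation and properties

Both problems separate over groups. Writing $\Pi_g$ for the projection onto the ball $\mathcal C_g$, we have

$$
\check\Sigma_{s_j}=\Pi_{s_j}(0)=\Big(1-\frac{r_{s_j}}{\|S^{s_j}\|_F}\Big)_+S^{s_j},
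\qquad
\hat\Sigma_g=\Pi_g(\check\Sigma_g)\quad\text{for each tile }g.
\tag{4}
$$

The total cost is $O(np^2)$. As in BBX, the first step applies a data-dependent Toeplitz taper, here to a truncated sample covariance matrix. The second step restores localized signals that are too small to be seen in a whole band.

The following property of projections yields the leading constant in Theorem 2. If $\Pi$ projects onto a closed convex set $\mathcal C$, then

$$
\|\Pi A-B\|_F^2\le\|A-B\|_F^2+\operatorname{dist}(B,\mathcal C)^2.
\tag{5}
$$

Indeed, put $H=A-\Pi A$ and $d=\operatorname{dist}(B,\mathcal C)$. Since $\langle H,\Pi A-\Pi B\rangle\ge0$, we have $\langle H,\Pi A-B\rangle\ge-d\|H\|_F$. Hence $\|A-B\|_F^2-\|\Pi A-B\|_F^2\ge\|H\|_F^2-2d\|H\|_F\ge-d^2$.

## 4 Statistical properties of the estimator

All upper bounds below hold under a single assumption.

**Assumption 1.** $\mathbb EX=0$ and $\max_i(\mathbb E|X_i|^q)^{2/q}\le M$, where $q\ge4$.

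Sub-Gaussian coordinates satisfy this for every $q$. An unknown mean can be removed by differencing pairs of observations, which changes only the constants. Unless stated otherwise, $C$ and the constants in $\lesssim$ and $\asymp$ depend only on $q$.

For $1\le K\le p-1$, let $\mathcal B_K$ be the space of symmetric matrices that vanish when $|i-i'|>K$. Let $\delta_F(K)$ and $\delta_{op}(K)$ be the distances from $\Sigma^*$ to $\mathcal B_K$ in the two norms. Define

$$
L(K)=\begin{cases}1,&q>4,\\1+\log\min(K,n),&q=4,\end{cases}
$$

$$
\psi_F^2(K)=\frac{M^2pK\,L(K)}n,\qquad
\psi_{op}^2(K)=M^2K^2\min\Big\{1,\frac{L(K)+\log(p/K)}n\Big\}.
$$

Our main tool is a deviation inequality that improves when the summands are nearly orthogonal.

**Lemma 1.** *Let $\xi_1,\xi_2,\dots$ be i.i.d. centered vectors in a Euclidean space, with $\mathbb E\langle\xi_1,\xi_2\rangle^2\le\gamma v^4$. For every integer $k\ge1$, with probability at least $1-(\gamma/16)^k$,*

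$$
\Big\|\sum_{a=1}^n\xi_a\Big\|\le2\sqrt k\,\Big(\sum_{a=1}^n\|\xi_a\|^2\Big)^{1/2}+10v\sqrt{kn}.
$$

*Proof.* See Appendix A. ∎

To apply it, define

$$
F_g=\{\|S^g-\Sigma_g^*\|_F>r_g-\varepsilon_g\},\qquad
D=\max\Big\{1,\frac{\|\Sigma^*\|_F^2}{pM^2}\Big\},\qquad
\zeta_j(x)=\min\{1,x2^{-j}\}.
$$

Outside $F_g$, the ball $\mathcal C_g$ contains $\Sigma_g^*$. The number $D\in[1,p]$ acts as an effective bandwidth, since $|\Sigma^*_{ii'}|\le M$ gives

$$
D\le3K+\delta_F^2(K)/(pM^2)\quad\text{for every }K.
\tag{6}
$$

**Lemma 2.** *For all $j$ and $t$, $\ \mathbb P(F_{s_j})\le\zeta_j(D)^8$ and $\ \mathbb P(F_{s_{jt}})\le m_j^{-4}\zeta_j(D)^8$.*

*Proof.* See Appendix A. ∎

### 4.1 Bandwidth control

The estimator rarely overshoots the true bandwidth by a large factor.

**Theorem 1.** *If $\Sigma^*\in\mathcal B_K$, the bandwidth $\hat K$ of $\hat\Sigma$ satisfies $\mathbb P(\hat K>tK)\lesssim t^{-8}$ for all $t\ge1$.*

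*Proof.* See Appendix D. ∎

### 4.2 Minimax adaptive estimation

#### 4.2.1 Frobenius norm rate optimality

**Theorem 2.** *For all $n\ge1$, $p\ge2$ and every distribution satisfying Assumption 1,*

$$
\mathbb E\|\hat\Sigma-\Sigma^*\|_F^2\le\min_{1\le K\le p-1}\Big\{\Big(1+\frac{CL(n)}n\Big)\delta_F^2(K)+C\psi_F^2(K)\Big\}.
$$

*In particular, for $q>4$,*

$$
\mathbb E\|\hat\Sigma-\Sigma^*\|_F^2\le\min_{1\le K\le p-1}\Big\{\Big(1+\frac Cn\Big)\delta_F^2(K)+C\frac{M^2pK}n\Big\}.
$$

*Proof.* See Appendix C. ∎

Let $\mathcal N_K$ be the class of Gaussian distributions that satisfy Assumption 1 and have $\Sigma^*\in\mathcal B_K$. The next result extends the lower bound of BBX from $K<\sqrt n$ to all bandwidths.

**Theorem 3.** *For all $n$, $p$ and $K$, $\ \inf_{\bar\Sigma}\sup_{\mathcal N_K}\mathbb E\|\bar\Sigma-\Sigma^*\|_F^2\gtrsim M^2pK/n$, where the infimum is over all estimators.*

*Proof.* See Appendix F. ∎

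**Corollary 1.** *Let $q>4$, and suppose that $|\Sigma^*_{ii'}|\le M_1|i-i'|^{-\alpha-1}$ for $i\ne i'$, where $\alpha>0$. Then*

$$
p^{-1}\mathbb E\|\hat\Sigma-\Sigma^*\|_F^2\lesssim\min\{n^{-(2\alpha+1)/(2\alpha+2)},\ p/n\},
$$

*with a constant depending on $q$, $M$ and $M_1$.*

*Proof.* Use $\delta_F^2(K)\le2M_1^2pK^{-2\alpha-1}$ and $\delta_F(p-1)=0$, and take $K=\min\{\lceil n^{1/(2\alpha+2)}\rceil,p-1\}$. ∎

This is the minimax rate of Cai, Zhang and Zhou (2010). Here it is attained adaptively, without Gaussianity or a bound on the spectrum.

#### 4.2.2 Operator norm rate optimality

In operator norm a logarithm is intrinsic, even when $K$ is known.

**Theorem 4.** *For all $n$, $p$ and $K$,*

$$
\inf_{\bar\Sigma}\sup_{\mathcal N_K}\mathbb E\|\bar\Sigma-\Sigma^*\|_{op}^2\gtrsim M^2K^2\min\{1,\log(ep/K)/n\}.
$$

*Proof.* See Appendix F. ∎

**Theorem 5.** *If $\Sigma^*\in\mathcal B_K$, then $\mathbb E\|\hat\Sigma-\Sigma^*\|_{op}^2\lesssim\psi_{op}^2(K)$.*

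*Proof.* See Appendix D. ∎

For $q>4$, Theorems 2–5 show that $\hat\Sigma$ is minimax rate optimal in both norms over every $\mathcal B_K$.

### 4.3 Positive semidefinite estimation in both norms

For a matrix that is only close to banded, the best bandwidths for the two norms can differ. One further step reconciles them.

Let $T_j$ be the matrix with entries $\min\{1,(2-|i-i'|/2^j)_+\}$. Let $\hat G$ be the highest level at which $\check\Sigma$ is nonzero, with $\hat G=0$ if there is none. With the convention that sums over levels stop at $J$, put

$$
R_j=4\sum_{l\le j+1}\max_tr_{s_{lt}},\qquad
\eta=2\Big(\sum_{l\le\hat G+1}r_{s_l}^2\Big)^{1/2}+\|\hat\Sigma-\check\Sigma\|_F,
$$

$$
\mathcal K_j=\big\{\Sigma=\Sigma^T:\ \|\Sigma-\hat\Sigma\|_F\le\eta,\ \ \|\Sigma-T_l*\hat\Sigma\|_{op}\le6R_l\text{ for }j\le l\le J\big\}.
$$

These compact convex sets increase with $j$. All entries of $T_J$ equal one, so $\hat\Sigma\in\mathcal K_J$. Let $\Sigma^\dagger$ be the point closest to $\hat\Sigma$, in Frobenius norm, in the first nonempty $\mathcal K_j$. Obtain $\tilde\Sigma$ from $\Sigma^\dagger$ by setting its negative eigenvalues to zero.

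**Theorem 6.** *For all $n\ge1$, $p\ge2$ and every distribution satisfying Assumption 1, the positive semidefinite estimator $\tilde\Sigma$ satisfies both*

$$
\mathbb E\|\tilde\Sigma-\Sigma^*\|_F^2\lesssim\min_K\{\delta_F^2(K)+\psi_F^2(K)\}
$$

*and*

$$
\mathbb E\|\tilde\Sigma-\Sigma^*\|_{op}^2\lesssim\min_K\{\delta_{op}^2(K)+\psi_{op}^2(K)\}.
$$

*Proof.* See Appendix E. ∎

The second bound covers the whole class $\mathcal G_{op}(K)$ of BBX, which consists of the matrices within operator distance $O(K\sqrt{\log p/n})$ of a $K$-banded one. No signal strength condition is needed.

### 4.4 When a logarithm is unavoidable

With four moments and known $K$, banding still has squared Frobenius risk $O(M^2pK/n)$. The factor $L(K)$ is therefore a price of adaptation, and it cannot be reduced.

**Theorem 7.** *Let $q=4$, and fix either norm together with its rate $\psi$. For a given estimator, let $\mathcal R(K)$ be its largest mean squared error over distributions satisfying Assumption 1 with $\Sigma^*\in\mathcal B_K$. For every $C_0$ there is $c>0$, depending only on $C_0$, such that for all $n$, $p$ and $K$,*

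$$
\mathcal R(K')\le C_0\psi^2(K')\ \text{ for all }K'<K\quad\Longrightarrow\quad\mathcal R(K)\ge c\,\psi^2(K).
$$

*Proof.* See Appendix F. ∎

Finally, a change of estimator was necessary. Let $S$ be the sample covariance matrix, and let $A^{[h]}$ be the part of $A$ at lag $|i-i'|=h$. The estimator of BBX is

$$
\Sigma^\lambda=\arg\min_\Sigma\Big\{\frac12\|\Sigma-S\|_F^2+\lambda\Omega(\Sigma)\Big\},\qquad
\Omega(\Sigma)=\sum_{d=1}^{p-1}\Big(\sum_{h\ge d}w_{dh}^2\|\Sigma^{[h]}\|_F^2\Big)^{1/2}.
$$

They prove (1) for two choices of weights. Both have $w_{dd}=\sqrt{2(p-d)}$. For $h>d$, one choice has $w_{dh}=0$ and the other has $w_{dh}=w_{dd}/(h-d+1)$.

**Proposition 1.** *Let $p=b^2$, where $b$ is a sufficiently large integer, and let $n\ge p$. For either choice of weights and every deterministic $\lambda\ge0$, there are $K\in\{1,b\}$ and a centered distribution with $|X_i|\le3$ and positive definite $\Sigma^*\in\mathcal B_K$ such that*

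$$
\mathbb E\|\Sigma^\lambda-\Sigma^*\|_F^2\gtrsim pK\log p/n.
$$

*Proof.* See Appendix G. ∎

## 5 Conclusion

Under marginal moment conditions, adaptation to the bandwidth is free in both norms when $q>4$, and has the price described by $L(K)$ when $q=4$. These statements hold for all sample sizes, dimensions and bandwidths.

The results have limits. The constants are not optimized, $M$ and $q$ are inputs, and we have made no numerical study. The estimator $\hat\Sigma$ need not be positive semidefinite or recover the exact bandwidth, and $\tilde\Sigma$ need not be banded. In the smaller model of Gaussian data with bounded spectrum, faster operator norm rates are available (Cai and Yuan, 2012), and we do not claim them.

## Appendix A. Deviation bounds

**Proof of Lemma 1.** For $k\ge n$ the claim follows from Cauchy–Schwarz, so let $k<n$. Split $\{1,\dots,n\}$ into $k$ consecutive blocks, each of size at most $2n/k$. For an interval $I$, put

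$$
V(I)^2=\sum_{a\in I}\|\xi_a\|^2,\qquad
U(I)=\Big\|\sum_{a\in I}\xi_a\Big\|^2-V(I)^2=2\sum_{a<a'\in I}\langle\xi_a,\xi_{a'}\rangle.
$$

As the right endpoint of $I$ advances, $U(I)$ is a martingale. Its summands are orthogonal, so $\mathbb EU(I)^2\le2|I|^2\gamma v^4$. Let $u=5v\sqrt{n/k}$. By Kolmogorov's maximal inequality, the probability that $U$ exceeds $u^2$ within $2n/k$ steps is at most $\pi=8\gamma/625$.

Scan each block from left to right. As soon as the current segment $I$ has $U(I)>u^2$, close it and start a new one. After each such stopping time, the remaining variables are i.i.d. and independent of the past. Hence a block contains at least $i$ closed segments with probability at most $\pi^i$.

The blocks are independent. Summing over the ways of writing $k$ as a sum of $k$ nonnegative integers, the probability of at least $k$ closed segments in total is at most

$$
\binom{2k-1}k\pi^k\le(4\pi)^k\le(\gamma/16)^k.
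$$

Outside this event there are at most $2k$ segments, counting the unfinished one in each block. Removing the last element of a segment $I$ leaves an interval $I^-$ with $U(I^-)\le u^2$. Therefore

$$
\Big\|\sum_{a\in I}\xi_a\Big\|\le u+V(I^-)+\|\xi_{\max I}\|\le u+\sqrt2\,V(I).
$$

Summing over the segments and applying Cauchy–Schwarz gives the bound $2ku+2\sqrt k\,V(\{1,\dots,n\})$. ∎

**Proof of Lemma 2.** Fix a group $g$ of level $j$, and drop the subscript $g$ from $v,k,\varepsilon,\tau,W,r$. The set $g$ is symmetric. It has at most $N$ nonempty rows, with at most $b=2^{j+1}$ entries each, where $N=p$ for a band and $N=b$ for a tile. In both cases $v^2=M^2Nb$. Minkowski's and Hölder's inequalities give

$$
\big(\mathbb E\|Y_1\|_F^{q/2}\big)^{4/q}\le|g|M^2\le v^2.
\tag{7}
$$

In particular $\|\Sigma_g^*\|_F\le v$. So $F_g$ is empty if $k\ge n$, and we may assume $k<n$.

*Near orthogonality.* Put $z_i=X_i^{(1)}X_i^{(2)}$ and $g_i=\{i':(i,i')\in g\}$. Then $\mathbb Ez_iz_{i'}=(\Sigma^*_{ii'})^2$ and $\langle Y_1,Y_2\rangle=\sum_iz_i\sum_{i'\in g_i}z_{i'}$. Two applications of Cauchy–Schwarz yield

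$$
\mathbb E|\langle Y_1,Y_2\rangle|\le M\sum_i\|\Sigma^*_{g_i\times g_i}\|_F\le M\sqrt N\Big(\sum_i\|\Sigma^*_{g_i\times g_i}\|_F^2\Big)^{1/2}\le v\|\Sigma^*\|_F.
$$

The last step uses that each index lies in at most $b$ of the sets $g_i$.

Let $Z=\langle\tilde Y_1,\tilde Y_2\rangle/v^2$ and $\sigma=\|\Sigma^*\|_F/v$. We have $\mathbb E|Z|\le\sigma$ by the last display, $\mathbb E|Z|^{q/2}\le1$ by (7), and $|Z|\le n$ by truncation. Interpolating with Hölder's inequality,

$$
\gamma:=\mathbb EZ^2\le\min\{1,\sigma^\theta,n\sigma\},\qquad\theta=\frac{q-4}{q-2}.
\tag{8}
$$

*Deviation.* Put $\xi_a=\tilde Y_a-\mathbb E\tilde Y_a$. Centering a kernel in each variable is an orthogonal projection in $L^2$, so $\mathbb E\langle\xi_1,\xi_2\rangle^2\le\gamma v^4$. Moreover,

$$
\Big(\sum_a\|\xi_a\|_F^2\Big)^{1/2}\le W+v\sqrt n,\qquad
\|\mathbb E\tilde Y_1-\Sigma_g^*\|_F\le\mathbb E(\|Y_1\|_F-\tau)_+\le\frac{v^2}\tau=\varepsilon.
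$$

By Lemma 1, with probability at least $1-(\gamma/16)^k$,

$$
\|S^g-\Sigma_g^*\|_F\le2\sqrt k\,W/n+13\varepsilon=r-\varepsilon.
$$

Thus $\mathbb P(F_g)\le(\gamma/16)^{k_j}$ for a band, and $\mathbb P(F_g)\le m_j^{-12}(\gamma/16)^{k_j}$ for a tile.

It remains to bound $(\gamma/16)^{k_j}$ using (8).

- If $q>4$, then $\theta k_j\ge16$, so it is at most $\min(1,\sigma)^{16}$.
- If $q=4$ and $k_j=16+2j$, it is at most $2^{-8j}\le\zeta_j(D)^8$.
- If $q=4$ and $k_j=16+\lceil4\log_2n\rceil$, it is at most $n^{-16}\min(1,n\sigma)^{16}\le\min(1,\sigma)^{16}$.

Finally, $\sigma^2\le D2^{-j}$ for a band and $\sigma^2\le m_jD2^{-j}$ for a tile. Both claims follow. ∎

## Appendix B. Summation over levels

We use the abbreviations

$$
a_j=\varepsilon_{s_j},\quad o_j=\varepsilon_{s_{j1}},\quad r_j=r_{s_j},\quad\bar r_j=\max_tr_{s_{jt}},\quad d_g=\operatorname{dist}(\Sigma_g^*,\mathcal C_g).
$$

Extend $L$, $\psi_F$ and $\psi_{op}$ by their formulas to real $x\in[1,2p]$. From the definitions,

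$$
a_j\asymp\psi_F(2^j),\qquad o_j\asymp\psi_{op}(2^j),\qquad o_j\lesssim a_j.
$$

The functions $L(x)$ and $L(x)+\log(p/x)$ are at least $1-\log2$, and are 1-Lipschitz in $\log x$. Hence

$$
\frac{\psi_F^2(y)}{\psi_F^2(x)}\lesssim\frac yx\Big(1+\Big|\log\frac yx\Big|\Big),\qquad
\frac{\psi_{op}^2(y)}{\psi_{op}^2(x)}\lesssim\frac{y^2}{x^2}\Big(1+\Big|\log\frac yx\Big|\Big).
$$

In particular, $\psi(y)\lesssim\psi(x)$ for both rates whenever $y\lesssim x$. Summing the resulting geometric series gives, for $x\in[1,2p]$,

$$
\sum_ja_j^2\zeta_j(x)^4\lesssim\psi_F^2(x),\qquad\sum_jo_j\zeta_j(x)^2\lesssim\psi_{op}(x).
\tag{9}
$$

**Lemma 3.** *For every level $j$,*

$$
\mathbb Er_j^4\lesssim a_j^4,\qquad\mathbb E\bar r_j^4\lesssim o_j^4,\qquad
\mathbb Ed_{s_j}^2\lesssim a_j^2\zeta_j(D)^4,\qquad\sum_t\mathbb Ed_{s_{jt}}^2\lesssim o_j^2\zeta_j(D)^4.
$$

*Proof.* If $k_g\ge n$, then $r_g=14\varepsilon_g$ and $d_g=0$. Otherwise $W_g^2/\tau_g^2$ is a sum of independent $[0,1]$-valued variables with total mean at most $k_g$. Thus $\mathbb E\exp(W_g^2/\tau_g^2)\le e^{2k_g}$, and

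$$
\mathbb P\big(W_g^2>(2+y)nv_g^2\big)\le e^{-yk_g}\qquad(y\ge0).
$$

This proves the first bound. It also proves the second by a union bound, because $k_g\ge\log m_j$ for tiles.

In the notation of Appendix A, $\|\sum_a\xi_a\|_F^2=V^2+U$. Both $\mathbb EV^4$ and $\mathbb EU^2$ are $O(n^2v_g^4)$. Together with the bias bound, this gives $\mathbb E\|S^g-\Sigma_g^*\|_F^4\lesssim\varepsilon_g^4$. Since $d_g\le\|S^g-\Sigma_g^*\|_F\mathbf 1_{F_g}$, Cauchy–Schwarz gives $\mathbb Ed_g^2\lesssim\varepsilon_g^2\,\mathbb P(F_g)^{1/2}$. Now apply Lemma 2. ∎

Let $j^\sharp$ be the highest level at which some event $F_g$ occurs, with $j^\sharp=0$ if there is none. Given a deterministic level $j_*$, put $j^\circ=\max(j_*,j^\sharp)$ and $x=\max(2^{j_*},D)$. Lemma 2 and a union bound give

$$
\mathbb P(j^\circ\ge l-1)\lesssim\zeta_l(x)^8\qquad\text{for all }l\ge0.
\tag{10}
$$

By Cauchy–Schwarz, Lemma 3 and (9),

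$$
\mathbb E\sum_{l\le j^\circ+1}r_l^2\lesssim\sum_la_l^2\zeta_l(x)^4\lesssim\psi_F^2(2^{j_*})+\psi_F^2(D).
\tag{11}
$$

Put $\Delta=2\sum_l\max_td_{s_{lt}}$. The same argument, with Minkowski's inequality for the sum over levels, gives

$$
\|R_{j^\circ}\|_{L^2}+\|\Delta\|_{L^2}\lesssim\sum_lo_l\zeta_l(x)^2\lesssim\psi_{op}(2^{j_*})+\psi_{op}(D).
\tag{12}
$$

## Appendix C. Proof of convergence in Frobenius norm

**Proof of Theorem 2.** Fix $K$, and choose $j_*$ with $2^{j_*-1}\le K<2^{j_*}$. By (4) and (5), for every $j$,

$$
\|(\hat\Sigma-\Sigma^*)_{s_j}\|_F^2\le\|(\check\Sigma-\Sigma^*)_{s_j}\|_F^2+\sum_td_{s_{jt}}^2,
\tag{13}
$$

$$
\|(\check\Sigma-\Sigma^*)_{s_j}\|_F^2\le\min\big\{(2r_j+d_{s_j})^2,\ \|\Sigma^*_{s_j}\|_F^2+d_{s_j}^2\big\}.
\tag{14}
$$

Use the first term of the minimum for $j\le j_*$, and the second for $j>j_*$. The bands with $j>j_*$ lie at lags greater than $K$. Hence

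$$
\|\hat\Sigma-\Sigma^*\|_F^2\le\delta_F^2(K)+8\sum_{j\le j_*}r_j^2+2\sum_gd_g^2,
$$

where $g$ runs over all groups. By Lemma 3, (9) and $o_j\lesssim a_j$, the two sums have expectations $O(\psi_F^2(K))$ and $O(\psi_F^2(D))$ respectively.

By (6), either $D\le6K$ or $D\le2\delta_F^2(K)/(pM^2)$. Since $L(D)\le L(n)$, in both cases

$$
\psi_F^2(D)\lesssim\psi_F^2(K)+\frac{L(n)}n\,\delta_F^2(K).
\tag{15}
$$

This proves the theorem. The same bound holds with $\check\Sigma$ in place of $\hat\Sigma$. ∎

## Appendix D. Proof of bandwidth control and convergence in operator norm

The tile $s_{jt}$ lies in the diagonal square with index range $((t-1)2^j,(t+1)2^j]$. For values of $t$ with the same parity, these ranges are disjoint. Thus every matrix $A$ satisfies

$$
\|A_{s_j}\|_{op}\le2\max_t\|A_{s_{jt}}\|_F.
$$

By (3), $\|(\hat\Sigma-\Sigma^*)_g\|_F\le2r_g+d_g$ on every tile. Consequently, if $T$ has entries in $[0,1]$ and vanishes on the levels above $l+1$, then

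$$
\|T*(\hat\Sigma-\Sigma^*)\|_{op}\le R_l+\Delta.
\tag{16}
$$

The term $\Delta$ can be omitted if $T$ also vanishes on the levels up to $j^\sharp$. Note that $T_l$ equals one on the levels up to $l$ and vanishes on the levels above $l+1$.

**Proof of Theorems 1 and 5.** Choose $j_*$ with $2^{j_*-1}\le K<2^{j_*}$. For every group $g$ of level above $j^\circ$, we have $0=\Sigma_g^*\in\mathcal C_g$. By (4), both $\check\Sigma$ and $\hat\Sigma$ vanish on those levels, so $\hat K<2^{j^\circ}$. Since $D\le3K$ by (6), Theorem 1 follows from (10).

Moreover, $\hat\Sigma-\Sigma^*=T_{j^\circ}*(\hat\Sigma-\Sigma^*)$. Theorem 5 therefore follows from (16) and (12). ∎

## Appendix E. Proof of Theorem 6

Replacing $\Sigma^\dagger$ by $\tilde\Sigma$ is a Frobenius projection onto a convex set containing $\Sigma^*$, so it does not increase the Frobenius error. It at most doubles the operator norm error, because $\|\tilde\Sigma-\Sigma^\dagger\|_{op}\le\|\Sigma^\dagger-\Sigma^*\|_{op}$. It suffices to treat $\Sigma^\dagger$. Throughout, $\mathbf 1$ is the matrix of ones.

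**Frobenius norm.** Let $G$ be the highest level with $\|\Sigma^*_{s_j}\|_F>a_j$, with $G=0$ if there is none. If $\check\Sigma_{s_j}\ne0$ and $F_{s_j}$ does not occur, then

$$
\|\Sigma^*_{s_j}\|_F>r_j-(r_j-a_j)=a_j.
$$

Hence $\hat G\le\max(G,j^\sharp)$, and (11) with $j_*=G$ gives

$$
\mathbb E\eta^2\lesssim\psi_F^2(2^G)+\psi_F^2(D)+\mathbb E\|\hat\Sigma-\check\Sigma\|_F^2.
$$

For any $K$, either $2^{G-1}\le K$ or $a_G<\|\Sigma^*_{s_G}\|_F\le\delta_F(K)$. In both cases $\psi_F^2(2^G)\lesssim\psi_F^2(K)+\delta_F^2(K)$. Now use (15), the inequality $L(n)\le n$, and the bounds of Appendix C for $\hat\Sigma$ and $\check\Sigma$. They give $\mathbb E\eta^2\lesssim\psi_F^2(K)+\delta_F^2(K)$. Since $\|\Sigma^\dagger-\hat\Sigma\|_F\le\eta$, the first claim follows.

**Operator norm.** Fix $K$ and write $\delta=\delta_{op}(K)$.

*Step 1: bias of the tapers.* The matrix $\Phi_b$ with entries $(1-|i-i'|/b)_+$ is positive semidefinite and has unit diagonal. By Schur's theorem, $\|\Phi_b*A\|_{op}\le\|A\|_{op}$. Since $T_l=2\Phi_{2^{l+1}}-\Phi_{2^l}$, it follows that $\|T_l*A\|_{op}\le3\|A\|_{op}$.

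If $2^l\ge K$, entrywise multiplication by $\mathbf 1-T_l$ annihilates $\mathcal B_K$. Therefore

$$
\beta_l:=\|(\mathbf 1-T_l)*\Sigma^*\|_{op}\le4\delta\qquad(2^l\ge K).
\tag{17}
$$

Take $l$ with $K\le2^l<2K$. The absolute row sums of $T_l*\Sigma^*$ are at most $6KM$, so $\|\Sigma^*\|_{op}\le6KM+4\delta$. Because $\|\Sigma^*\|_F^2\le pM\|\Sigma^*\|_{op}$, we obtain $D\le6K+4\delta/M$. The function $\psi_{op}(x)/x$ is nonincreasing and at most $M$. Considering the cases $D\le K$ and $D>K$ separately, we get

$$
\psi_{op}(D)\lesssim\psi_{op}(K)+\delta.
\tag{18}
$$

Let $j_*$ be the smallest level with $2^{j_*}\ge K$ and $o_{j_*}\ge\delta$, or $j_*=J$ if there is none. Either $2^{j_*}<2K$ or $o_{j_*-1}<\delta$. Also $R_l\ge4o_{j_*}$ for $l\ge j_*$, and $\beta_J=0$. With (17), these facts give

$$
\psi_{op}(2^{j_*})\lesssim\psi_{op}(K)+\delta,\qquad\beta_l\le R_l\quad\text{for all }l\ge j_*.
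\tag{19}
$$

*Step 2: $\mathcal K_{j^\circ}$ is nonempty.* Let $j^\circ=\max(j_*,j^\sharp)$ and $T=T_{j^\circ}$. Consider

$$
\Sigma'=T*\hat\Sigma+(\mathbf 1-T)*T_{\hat G}*\Sigma^*.
$$

Since $(\mathbf 1-T_{\hat G})*\check\Sigma=0$, we have

$$
\Sigma'-\hat\Sigma=(\mathbf 1-T)*\big\{T_{\hat G}*(\Sigma^*-\hat\Sigma)-(\mathbf 1-T_{\hat G})*(\hat\Sigma-\check\Sigma)\big\}.
$$

The factor $\mathbf 1-T$ is supported on the levels $l>j^\circ$. There all $d_g$ vanish, so $\|(\hat\Sigma-\Sigma^*)_{s_l}\|_F\le2r_l$ by (13) and (14). Hence $\|\Sigma'-\hat\Sigma\|_F\le\eta$.

Next, for $l\ge j^\circ$,

$$
\Sigma'-T_l*\hat\Sigma=T_{\hat G}*(\mathbf 1-T)*\Sigma^*-(T_l-T)*\Sigma^*-(T_l-T)*(\hat\Sigma-\Sigma^*).
$$

The first two terms have operator norms at most $3\beta_{j^\circ}$ and $\beta_{j^\circ}+\beta_l$. The matrix $T_l-T$ has entries in $[0,1]$ and is supported on the levels $j^\circ+1,\dots,l+1$. So the third term has norm at most $R_l$, by (16) without $\Delta$. By (19) and the monotonicity of $R_l$, the total is at most $6R_l$. Thus $\Sigma'\in\mathcal K_{j^\circ}$.

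*Step 3: conclusion.* The sets $\mathcal K_j$ increase, so $\Sigma^\dagger\in\mathcal K_{j^\circ}$. By (16) and (19),

$$
\|\Sigma^\dagger-\Sigma^*\|_{op}\le6R_{j^\circ}+\|T*(\hat\Sigma-\Sigma^*)\|_{op}+\beta_{j^\circ}\le8R_{j^\circ}+\Delta.
$$

The second claim now follows from (12), (18) and (19). ∎

## Appendix F. Proof of the lower bounds

**Proof of Theorems 3 and 4.** Let $u_1,\dots,u_m$ be the indicator vectors of $m=\lfloor p/K\rfloor\ge p/(2K)$ disjoint intervals of length $K$. For $\omega\in\{0,1\}^m$ and $0<\kappa\le1$, put

$$
\Sigma_\omega=I+\sum_{t=1}^m(1+\kappa\omega_t)u_tu_t^T\in\mathcal B_K.
$$

The variances are at most 3. After multiplying $\Sigma_\omega$ by a constant of order $M$, the corresponding Gaussian laws lie in $\mathcal N_K$. We suppress this constant.

Changing one $\omega_t$ from 0 to 1 multiplies a single eigenvalue by a factor in $[1,1+\kappa]$ and preserves the eigenvectors. The Kullback–Leibler divergence between the two samples is therefore at most $n\kappa^2/4$, in either direction.

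For Theorem 3, take $\kappa=n^{-1/2}$. Assouad's lemma (Tsybakov, 2009, Theorem 2.12) states that bounded divergence between neighbors forces a maximal expected Hamming loss of order $m$. Since $\|\Sigma_\omega-\Sigma_{\omega'}\|_F^2$ is $K^2\kappa^2$ times the Hamming distance, the risk is at least a constant times $mK^2/n\asymp pK/n$.

For Theorem 4, use $\omega=0$ and the $m$ coordinate vectors, with $\kappa^2=\min\{1,\log(m+1)/(8n)\}$. These matrices are at mutual operator distance $K\kappa$. For $m\ge2$, the divergences from $\omega=0$ are at most $(\log m)/16$, and for $m=1$ the divergence is bounded. In either case every test errs with probability bounded away from zero under some hypothesis (Tsybakov, 2009, Theorems 2.5 and 2.2). The risk is therefore at least a constant times $K^2\kappa^2$. Finally, $\log(m+1)\gtrsim\log(ep/K)$. ∎

**Proof of Theorem 7.** By scaling, take $M=2$. Let $t=\lfloor\min(K,n^{1/3})\rfloor$, so that $L(K)\lesssim1+\log t$. If $t$ is bounded by a constant depending on $C_0$, the claim follows from Theorems 3 and 4. For the operator norm, Theorem 4 also suffices when $p/K\ge t$. We therefore assume that $t$ is large and, for the operator norm, that $p/K<t$.

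Put $K_0=\lfloor K/t\rfloor$. Let $\Lambda=pK\log t/n$ for the Frobenius norm, and $\Lambda=K^2\log t/n$ for the operator norm. In both cases

$$
\psi^2(K)\lesssim\Lambda,\qquad\psi^2(K_0)\lesssim\Lambda/t.
\tag{20}
$$

*Two distributions.* Let $m=\lfloor p/(tK_0)\rfloor$. Let $u_1,\dots,u_m\in\mathbb R^{mt}$ indicate consecutive blocks of length $t$, and put $U=\sum_hu_hu_h^T$. Set

$$
\rho_0=\frac1{2t^2},\qquad c_0=\frac{\rho_0t}{1-\rho_0}<\frac1t,\qquad\kappa^2=\frac{t^2\log t}{4n}\le\frac14,\qquad\rho_1=\rho_0(1+\kappa).
$$

Let $Q=N(0,I-c_0U)$. Let $Q'$ be the law of $\sqrt t\sum_he_hu_h$, where the $e_h$ are independent random signs. For $\nu=0,1$, define

$$
P_\nu=(1-\rho_\nu)Q+\rho_\nu Q'.
$$

The coordinates have fourth moments at most $3+\rho_1t^2\le4$. The covariance matrices satisfy

$$
\Gamma_0=(1-\rho_0)I,\qquad\Gamma_1-\Gamma_0=\rho_0\kappa\{(t+c_0)U-I\}.
$$

It follows that

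$$
\|\Gamma_1-\Gamma_0\|_F^2\ge\frac{mt(t-1)\log t}{16n},\qquad\|\Gamma_1-\Gamma_0\|_{op}\ge\frac{3\kappa}8.
$$

Now repeat each coordinate $K_0$ times consecutively, and pad with zeros to dimension $p$. This multiplies both norms by $K_0$ and produces covariance matrices $\Sigma_0\in\mathcal B_{K_0}$ and $\Sigma_1\in\mathcal B_K$. Since $tK_0\ge K/2$ and $mtK_0\ge p/2$, we get $\|\Sigma_1-\Sigma_0\|^2\ge\Lambda/128$ in either norm.

*Constrained risk.* The laws $Q$ and $Q'$ are mutually singular, so

$$
\chi^2(P_1,P_0)=\frac{(\rho_1-\rho_0)^2}{\rho_0(1-\rho_0)}\le\frac{\kappa^2}{t^2}.
$$

The likelihood ratio of the two samples thus has second moment at most $\exp(n\kappa^2/t^2)=t^{1/4}$ under $P_0$. For the given estimator $\bar\Sigma$, Cauchy–Schwarz yields

$$
\|\Sigma_1-\Sigma_0\|\le\mathbb E_1\|\bar\Sigma-\Sigma_1\|+\mathbb E_1\|\bar\Sigma-\Sigma_0\|\le\mathcal R(K)^{1/2}+\{t^{1/4}\mathcal R(K_0)\}^{1/2}.
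$$

By the hypothesis and (20), $\mathcal R(K)\ge\Lambda/256-CC_0t^{-3/4}\Lambda$. For large $t$ this is at least $\Lambda/512\gtrsim\psi^2(K)$. ∎

## Appendix G. Proof of Proposition 1

Let $e_1,e_2,\dots$ be independent random signs, and let $c_1>0$ be an absolute constant chosen below.

**Case 1: $\lambda\ge c_1\sqrt{\log p/n}$.** Take $X_i=e_i+e_{i+1}$ and $K=1$. The off-diagonal part of $\Sigma^*$ lies at lag one and has Frobenius norm $w=w_{11}=\sqrt{2(p-1)}$.

Suppose that $\|\Sigma^\lambda-\Sigma^*\|_F\le w/2$. Then $\|(\Sigma^\lambda)^{[1]}\|_F\ge w/2$, and the term $d=1$ of $\Omega(\Sigma^\lambda)$ is at most $3w^2/2$. No other term involves lag one. Stationarity in the lag-one entries therefore gives

$$
\|(S-\Sigma^\lambda)^{[1]}\|_F\ge\lambda w^2\,\frac{w/2}{3w^2/2}=\frac{\lambda w}3.
$$

Whether or not the supposition holds, we conclude that

$$
\|\Sigma^\lambda-\Sigma^*\|_F\ge w\min\{1/2,\lambda/3\}-\|(S-\Sigma^*)^{[1]}\|_F.
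$$

The last term has expectation $O(\sqrt{p/n})$. For large $p$ and $n\ge p$, the risk is therefore at least a constant times $p\log p/n$.

**Case 2: $\lambda<c_1\sqrt{\log p/n}$.** Let $\varphi$ and $\varphi'$ be uniform on $[0,2\pi]$, independent of each other and of the signs. Take

$$
X_i=\sqrt2\cos(\lceil i/b\rceil\varphi+\varphi')+e_i,\qquad K=b.
$$

Then $\Sigma^*$ is the identity plus a block diagonal matrix of ones, with blocks of size $b$.

For $1\le h\le b/2$, let $E_h$ be the indicator matrix of $\{|\lceil i/b\rceil-\lceil i'/b\rceil|=h\}$. It has $N_h=2(b-h)b^2\ge pb$ ones. These occupy a window of fewer than $2b$ consecutive lags, with at most $2p$ ones at each lag.

In $\Omega(E_h)$, a term with $d$ in this window is at most $3p$. A term with $d$ at distance $y\ge1$ below the window is at most $2p\sqrt{2b}/y$. The other terms vanish. Hence, for an absolute constant $C_1$,

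$$
\Omega(E_h)\le6pb+2p\sqrt{2b}\,(1+\log p)\le C_1N_h.
$$

The matrix $S-\Sigma^\lambda$ is $\lambda$ times a subgradient of the seminorm $\Omega$. Thus $\langle S-\Sigma^\lambda,E_h\rangle\le C_1\lambda N_h$. The matrices $E_h$ have disjoint supports, on which $\Sigma^*$ vanishes. With $G_h=\langle S,E_h\rangle/N_h$, Cauchy–Schwarz gives

$$
\|\Sigma^\lambda-\Sigma^*\|_F^2\ge\sum_{h\le b/2}N_h(G_h-C_1\lambda)_+^2.
\tag{21}
$$

The variable $\langle XX^T,E_h\rangle/N_h$ is centered and bounded by 6. Its conditional mean given $\varphi$ is $\cos(h\varphi)$, so its variance is at least $1/2$. Centering $S$ at the sample mean changes $G_h$ by at most $\max_i\bar X_i^2$. By Hoeffding's inequality, this change is at most $n^{-1/2}$ outside an event of probability $2pe^{-\sqrt n/12}$.

Choose $c_1=1/(4C_1)$. For $n\ge p$ and large $p$, the Berry–Esseen theorem gives

$$
\mathbb P\big(G_h-C_1\lambda>n^{-1/2}\big)\ge\mathbb P\Big(N(0,\tfrac12)>\tfrac14\sqrt{\log p}+2\Big)-O(p^{-1/2})\ge p^{-1/4}.
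$$

By (21), the risk is at least a constant times $p^{7/4}/n$. For large $p$, this exceeds $pb\log p/n$. ∎
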